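# On the structure functions of a Kähler–Liouville manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiyohara proved that a Kähler–Liouville manifold of type (A) and of complex dimension $n$ carries $n$ commuting infinitesimal automorphisms which make its geodesic flow integrable, and that it is a toric variety when it is compact. We give a short proof of this theorem. Regard the given first integrals as endomorphisms and write $F_iF_j=\sum_k m_{ij}^kF_k$. Differentiating this identity twice shows that the coefficients $m_{ij}^k$ are Killing potentials, and these generate the required vector fields. No local normal form is used, and completeness is not needed.

**Contents**

- Introduction
- Notations and preliminary remarks
- §1. The structure functions
- §2. Local calculus on $M^0$
- §3. Integrability of the geodesic flow
- §4. Torus action
- §5. The complement of $M^1$

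## Introduction

The geodesic flow of the Fubini–Study metric on $\mathbb CP^n$ can be integrated by means of $n$ hermitian forms and $n$ Killing vector fields. Kiyohara [8] (see also [9]) discovered that, for a wide class of Kähler manifolds, the hermitian forms alone force the vector fields to exist. The aim of this paper is to give a direct proof of his theorem.

We recall the setting. Let $M$ be a connected Kähler manifold of complex dimension $n$, and let $E$ be its energy function on $T^*M$. Let $\mathcal F$ be an $n$-dimensional real vector space of smooth functions on $T^*M$ whose restrictions $F_p$ to the fibres are hermitian forms. Write $\mathcal F_p=\{F_p\mid F\in\mathcal F\}$. The pair $(M,\mathcal F)$ is a *Kähler–Liouville manifold* when:

1. $\mathcal F$ contains $E$ and is Poisson commutative;
2. at each point $p$, one unitary basis diagonalizes all of $\mathcal F_p$;
3. the open set $M^0=\{p\mid \dim\mathcal F_p=n\}$ is not empty.

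In [8] the metric is also required to be complete; we drop this requirement.

We identify each $F\in\mathcal F$ with a field of hermitian endomorphisms of $TM$, so that $2E$ is the identity. Near a point of $M^0$, the tangent bundle is the orthogonal sum of the common complex eigenlines $D_1,\dots,D_n$. The space $\mathcal F_p$ is then the whole real algebra spanned by the projections $P_i$ onto $D_i$. For a basis $F_1,\dots,F_n$ of $\mathcal F$ we can therefore write
$$P_i=\sum_k a_{ik}F_k \tag{0.1}$$
with a smooth invertible matrix $a=(a_{ik})$. Let $a_i$ be the absolute value of a non-vanishing entry of its $i$-th row. Denote by $M^1$ the set of points of $M^0$ at which
$$\text{each } i \text{ admits an index } j\ne i \text{ with } da_j|_{D_i}\ne0 .$$
This is condition (1.9) of [8], where $j\neq i$ is understood. Lemma 2.1 shows that the choices made do not matter. The manifold is *of type (A)* when $M^1\neq\emptyset$.

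Let $(M,\mathcal F)$ be of type (A). The following two statements make up the main theorem of [8] (results 2 and 3 of its introduction).

**1 (Theorem 3.1).** *The vector fields preserving the Kähler structure and every element of $\mathcal F$ form a commutative Lie algebra $\mathfrak k$ of dimension $n$. Bases of $\mathcal F$ and $\mathfrak k$ give $2n$ independent first integrals in involution, so the geodesic flow is integrable.*

**2 (Theorem 4.1).** *If $M$ is compact, then $\mathfrak k$ generates a group $K\cong U(1)^n$, its complexification generates a group $G\cong(\mathbb C^\times)^n$, and the action of $G$ makes $M$ a toric variety.*

We also recover the accompanying description of $M^1$.

**3 (Theorem 5.1).** *$M^1$ is the set where $\mathfrak k$ has rank $n$. It is connected and dense, and its complement is a locally finite union of closed totally geodesic complex hypersurfaces.*

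The proof in [8] first solves the local equations completely. This produces a partially ordered set and a system of "fundamental functions", in terms of which the vector fields are written down. These data are then continued along paths, and their degenerations are analysed case by case.

We replace all of this by one observation. Since $\mathcal F_p$ is an algebra for $p\in M^0$, there are unique smooth real functions $m_{ij}^k$ on $M^0$ with
$$F_iF_j=\sum_k m_{ij}^kF_k. \tag{0.2}$$
We call them the *structure functions*.

**4 (Theorem 1.1).** *On any Kähler–Liouville manifold, of type (A) or not, the structure functions extend to Killing potentials on $M$.*

Their hamiltonian vector fields span $\mathfrak k$. As (0.2) involves no local choices, there is nothing to patch together.

Let us mention the related work. Compact Kähler–Liouville surfaces were treated by Igarashi [6]. Apostolov, Calderbank and Gauduchon [1, §2.1] showed that the elementary symmetric functions of a hamiltonian 2-form are commuting Killing potentials. Like us, they use the fact that the curvature has type $(1,1)$. For $n=2$, hermitian Killing tensors correspond to hamiltonian 2-forms [2], and result 4 reduces to their theorem. Kiyohara and Topalov [10] and Calderbank, Eastwood, Matveev and Neusser [5, §5] obtain linear and quadratic integrals from c-projective equivalence. These works start from a single tensor that generates all the integrals, and no such tensor is given here. For complex space forms, the separable systems are classified in [3]. Structure functions of commuting Killing tensors are used in the real setting by Bolsinov, Konyaev and Matveev [4], for the Eisenhart–Stäckel problem. To our knowledge result 4 is new for general $n$. Other borrowed arguments are credited where they occur.

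The paper is arranged as follows. Section 1 proves result 4, and Section 2 computes the differentials of the structure functions. Results 1 and 2 are deduced in Sections 3 and 4. Section 5, which is not needed for them, proves result 3 and gives an example. The classification carried out in the later part of [8] is not treated here.

## Notations and preliminary remarks

We write $g$, $I$, $\omega=g(I\cdot,\cdot)$ and $\nabla$ for the metric, the complex structure, the Kähler form and the Levi-Civita connection. Put $\operatorname{sgrad}v=I\operatorname{grad}v$, so that $Yv=\omega(Y,\operatorname{sgrad}v)$. All tensors are extended complex linearly to $TM\otimes\mathbb C=T'\oplus T''$. The letters $Z,W$ always denote vectors of $T'$, the $(1,0)$-part.

For a tensor field $S$, let $\nabla'^kS$ be $\nabla^kS$ with its $k$ differentiation arguments restricted to $T'$. The curvature satisfies $R(Z,W)=0$, so $\nabla'^kS$ is symmetric in these arguments. We regard it as a homogeneous polynomial of degree $k$ in $Z$; the usual Leibniz formula then holds.

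The following standard facts will be used.

**(a)** For a real function $v$, the field $\operatorname{sgrad}v$ preserves $g$ and $I$ if and only if $\nabla'^2v=0$, that is, if and only if the hessian of $v$ is hermitian. Such a $v$ is called a *Killing potential*.

**(b)** The metric identifies $T'^*$ with $T''$ and $T'$ with $T''^*$. Under these identifications, $\nabla'S=0$ means that $S$ is antiholomorphic. The zero set of such an $S$ is an analytic subset.

**(c)** A proper analytic subset of $M$ is a countable union of submanifolds of real codimension at least two. Its complement is connected and dense.

**(d)** A Killing field $Y$ is a Jacobi field along each geodesic, and is determined by $Y_p$ and $(\nabla Y)_p$. The components of its zero set are closed totally geodesic submanifolds with tangent spaces $\ker\nabla Y$ (see [11]).

**(e)** A trilinear map that is symmetric in one pair of its arguments and skew in another pair is zero.

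## 1. The structure functions

In Sections 1 and 2, $(M,\mathcal F)$ is any Kähler–Liouville manifold.

**Theorem 1.1.** *$M^0$ is dense in $M$, and each $m_{ij}^k$ extends to a Killing potential on $M$.*

**Lemma 1.2.** *Every $F\in\mathcal F$, regarded as an endomorphism of $T'$, satisfies*
$$(\nabla_ZF)Z=0,\qquad \nabla'^2F=0 .$$

*Proof.* The relation $\{E,F\}=0$ is the Killing equation $g((\nabla_XF)X,X)=0$. It holds for complex $X$ as well. Put $X=Z+\overline W$ and take the terms linear in $\overline W$:
$$2g((\nabla_ZF)Z,\overline W)+g((\nabla_{\overline W}F)Z,Z)=0 .$$
The last term is zero, because $\nabla_{\overline W}F$ preserves $T'$ and $g$ vanishes on $T'\times T'$. This gives the first identity.

It follows that $(\nabla^2_{Z_1,Z_2}F)Z_3$ is skew in $Z_2,Z_3$. It is also symmetric in $Z_1,Z_2$, so it vanishes by (e). ∎

The next proposition is the main step of the paper.

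**Proposition 1.3.** *$\nabla'^2m_{ij}^k=0$ on $M^0$.*

*Proof.* Apply $\nabla^2_{Z,Z}$ to (0.2). The second identity of Lemma 1.2 leaves
$$2(\nabla_ZF_i)(\nabla_ZF_j)=\sum_k(\nabla^2_{Z,Z}m_{ij}^k)\,F_k+2\sum_k(Zm_{ij}^k)\,\nabla_ZF_k .$$
Evaluate both sides on $Z$. The first identity leaves
$$0=\sum_k(\nabla^2_{Z,Z}m_{ij}^k)\,F_kZ .$$
If all $P_lZ$ are non-zero, the vectors $F_1Z,\dots,F_nZ$ are linearly independent over $\mathbb C$. Hence $\nabla^2_{Z,Z}m_{ij}^k=0$ for a dense set of $Z$, and so for all $Z$. ∎

It remains to extend these functions to $M$.

**Lemma 1.4.** *If $\Sigma\subset M$ is a proper analytic subset, every Killing potential $v$ on $M-\Sigma$ extends to a Killing potential on $M$.*

*Proof.* Put $Y=\operatorname{sgrad}v$. Any point of $\Sigma$ lies in a normal ball $B$ whose centre $q$ is not in $\Sigma$. Along $c_w(t)=\operatorname{Exp}_q(tw)$, let $J_w$ be the Jacobi field with $J_w(0)=Y_q$ and $J_w'(0)=\nabla_wY$. The formula
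$$\tilde v(\operatorname{Exp}_qw)=v(q)+\int_0^1g(J_w,I\dot c_w)\,dt$$
defines a smooth function on $B$. If $c_w$ avoids $\Sigma$, then $J_w=Y\circ c_w$, the integrand is $dv(\dot c_w)$, and $\tilde v=v$ at the end point.

By (c), the directions of the radii meeting $\Sigma$ form a null set in the $(2n-1)$-sphere. So $\tilde v=v$ on a dense subset of $B-\Sigma$, hence on all of it. The equation $\nabla'^2\tilde v=0$ follows by continuity. ∎

*Proof of Theorem 1.1.* Let $Q=\det(\operatorname{tr}F_iF_j)$. This is a Gram determinant, so $M^0=\{Q\neq0\}$. It is a polynomial of degree $2n$ in the $F_i$, so Lemma 1.2 gives $\nabla'^{2n+1}Q=0$. (Thus the real function $Q$ is nearly holomorphic in the sense of Shimura [12]. Passing to the top derivative, as we now do, is a familiar device for such functions.)

Let $r$ be the largest integer with $\nabla'^rQ\not\equiv0$. By (b), the zero set $\Sigma$ of $\nabla'^rQ$ is a proper analytic subset. Any open set on which $Q$ vanishes lies in $\Sigma$ and is therefore empty. So $M^0$ is dense. If $r=0$, then $Q$ is a non-zero constant and $M^0=M$. We may thus assume $r\geq1$.

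Let $m$ be a structure function. Apply Cramer's rule to
$$\operatorname{tr}(F_iF_jF_l)=\sum_km_{ij}^k\operatorname{tr}(F_kF_l).$$
It shows that $Qm$ is the restriction of a smooth function $N$ on $M$. By Proposition 1.3 and the choice of $r$, we have on $M^0$
$$\nabla'^{r+1}N=(r+1)\,\nabla'^rQ\cdot\nabla'm,\qquad
\nabla'^{r}N=\nabla'^rQ\cdot m+r\,\nabla'^{r-1}Q\cdot\nabla'm .$$
Over $M-\Sigma$, multiplication by the non-zero polynomial $\nabla'^rQ$ is an injective bundle map in each degree, so it has a smooth left inverse. The first identity therefore extends $\nabla'm$ smoothly from $M^0-\Sigma$ to $M-\Sigma$. The second then does the same for $m$. By density, the extension is a real Killing potential. Lemma 1.4 extends it to $M$, and by continuity the result equals $m$ on all of $M^0$. ∎

Let $\mathcal V$ be the real span of the extended structure functions. It does not depend on the basis of $\mathcal F$. From now on we put
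$$\mathfrak k=\{\operatorname{sgrad}v\mid v\in\mathcal V\},\qquad \mathfrak k_p=\{Y_p\mid Y\in\mathfrak k\}.$$

## 2. Local calculus on $M^0$

Near a point of $M^0$, define real 1-forms $\theta_{ij}$ by $(\theta_{ij})=da\cdot a^{-1}$, where $a$ is the matrix in (0.1). They are unchanged by a change of basis of $\mathcal F$. Since $\sum_iP_i=2E$ belongs to $\mathcal F$, the column sums of $a$ are constant. Hence
$$\sum_i\theta_{ij}=0. \tag{2.1}$$

The following lemma is the part of [8, Propositions 1.1–1.3] that we need. We derive it from Lemma 1.2.

**Lemma 2.1.** *Let $j,k\ne i$.*

1. *$\theta_{ij}$ vanishes on $D_i^\perp$ and equals $-d\log a_j$ on $D_i$.*
2. *At each point, $\theta_{ij}$ and $\theta_{ik}$ are linearly dependent over $\mathbb R$.*

*Proof.* Differentiating (0.1) and using Lemma 1.2, we get
$$(\nabla_ZP_i)Z=\sum_l\theta_{il}(Z)P_lZ. \tag{2.2}$$
Since $P_i^2=P_i$, the endomorphism $\nabla_ZP_i$ maps $D_i^\perp$ into $D_i$. If $P_iZ=0$, the left side of (2.2) thus lies in $D_i$ and the right side in $D_i^\perp$, so both vanish. Hence $\theta_{ij}(Z)P_jZ=0$ for all such $Z$, and the real form $\theta_{ij}$ vanishes on $D_i^\perp$.

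Consequently, for every $i$ and $l$,
$$da_{il}=a_{il}\,\theta_{ii}\quad\text{on }D_i^\perp. \tag{2.3}$$
On $D_i\subset D_j^\perp$ this gives $d\log a_j=\theta_{jj}$, and (2.1) gives $\theta_{jj}=-\theta_{ij}$ there. This proves (1).

For (2), fix $p$ and choose the basis of $\mathcal F$ so that $a(p)$ is the unit matrix. Put $b=a_{ik}/a_{ii}$. Then $db=\theta_{ik}$ at $p$, and $db=db\circ P_i$ near $p$ by (2.3).

At $p$, take $(1,0)$-vectors $Z$ in $D_j$ and $W$ in $D_i$ with $g(Z,\overline Z)=g(W,\overline W)=1$. Polarizing (2.2) gives
$$(\nabla_ZP_i)W+(\nabla_WP_i)Z=\theta_{ii}(Z)W+\theta_{ij}(W)Z .$$
Pairing with $\overline Z$, we find $g((\nabla_ZP_i)W,\overline Z)=\theta_{ij}(W)$. The vector $(\nabla_ZP_i)\overline Z$ is a multiple of $\overline W$, so by the symmetry of $\nabla_ZP_i$ it equals $\theta_{ij}(W)\overline W$. Differentiating $db=db\circ P_i$ now yields
$$(\nabla db)(Z,\overline Z)=db\big((\nabla_ZP_i)\overline Z\big)=\theta_{ij}(W)\,\overline{\theta_{ik}(W)} .$$
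The left side is real, because the hessian of $b$ is real and symmetric. Together with (1), this proves (2). ∎

**Proposition 2.2.**

1. *At each point of $M^0$, the covectors $dv$ $(v\in\mathcal V)$ and the covectors $\theta_{ij}$ span the same space.*
2. *For $p\in M^0$, the space $\mathfrak k_p$ is the sum of the spaces $\mathfrak k_p\cap D_i$, each of real dimension at most one. Moreover, $p\in M^1$ if and only if $\dim\mathfrak k_p=n$.*
3. *$\omega$ vanishes on $\mathfrak k_p$ for every $p\in M$.*

*Proof.* With $(f_{ij})=a^{-1}$ we have $F_i=\sum_lf_{il}P_l$, and so $m_{ij}^k=\sum_lf_{il}f_{jl}a_{lk}$. Again let $a(p)$ be the unit matrix. Then $da_{ij}=\theta_{ij}=-df_{ij}$ at $p$, and therefore
$$dm_{ij}^k=\delta_{ij}\theta_{ik}-\delta_{jk}\theta_{ij}-\delta_{ik}\theta_{ji}\quad\text{at }p .$$
In particular $dm_{ij}^j=-\theta_{ij}$ for $i\ne j$. By (2.1), these off-diagonal forms span the diagonal ones as well. This proves (1), and (2) follows from Lemma 2.1.

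The $D_i$ are mutually $\omega$-orthogonal, so (2) gives (3) on $M^0$. By density, (3) holds on $M$. ∎

## 3. Integrability of the geodesic flow

From here on, $(M,\mathcal F)$ is of type (A).

**Theorem 3.1.**

1. *$\mathfrak k$ is a commutative Lie algebra of dimension $n$. It consists of all vector fields that preserve $g$, $I$ and every $F\in\mathcal F$.*
2. *Bases of $\mathcal F$ and $\mathfrak k$ give $2n$ first integrals of the geodesic flow. They are in involution, and are independent on a dense open subset of $T^*M$.*

*Proof.* Proposition 2.2 (3) says that
$$Yv=0\qquad(Y\in\mathfrak k,\ v\in\mathcal V). \tag{3.1}$$
Each $Y\in\mathfrak k$ preserves $g$ and $I$, so $[Y,\operatorname{sgrad}v]=\operatorname{sgrad}(Yv)=0$. Thus $\mathfrak k$ is commutative.

Choose $Y_1,\dots,Y_n\in\mathfrak k$ independent at some point of $M^1$. Their $(1,0)$-parts $X_1,\dots,X_n$ are holomorphic. Since $I\mathfrak k_p\perp\mathfrak k_p$, the $Y_i$ are independent over $\mathbb R$ exactly on the set
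$$U=\{p\in M\mid (X_1\wedge\dots\wedge X_n)_p\ne0\}.$$
By (c), $U$ is connected and dense. For $p\in U$, the space $\mathfrak k_p$ is lagrangian with basis $(Y_i)_p$.

Let $Y$ be any vector field that preserves $I$ and annihilates $\mathcal V$. Then $\omega(Y,\mathfrak k_p)=0$, so $Y=\sum_ic_iY_i$ on $U$ with real functions $c_i$. The field $\sum_i c_iX_i$ is holomorphic, so the $c_i$ are holomorphic, hence constant.

By (3.1) this applies to every $Y\in\mathfrak k$, and so $\dim\mathfrak k=n$. It also applies to every field preserving $I$ and each $F\in\mathcal F$, since such a field preserves the coefficients in (0.2). These fields therefore lie in $\mathfrak k$. We also see that $U$ is the set where $\dim\mathfrak k_p=n$, so that $M^1=M^0\cap U$ is open and dense.

Conversely, let $Y\in\mathfrak k$ and work near a point of $M^1$. By (3.1) and Proposition 2.2 (1), all $\theta_{ij}(Y)$ vanish. So the local flow of $Y$ preserves the matrix $a$, and hence the forms $\theta_{ij}$. On $M^1$, the line $D_i$ is the complex span of the vectors dual to $\theta_{ij}$ $(j\ne i)$. The flow therefore preserves each $P_i$, and by (0.1) each $F_k$. By density $\mathcal L_YF=0$ on $M$, that is, $\{Y,F\}=0$ for all $F\in\mathcal F$. This proves (1) and the involutivity in (2).

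Finally, let $p\in M^1$. Choose unit vectors $V_i\in D_i$ such that the $IV_i$ span $\mathfrak k_p$, and regard $x_i=V_i$, $y_i=IV_i$ as linear coordinates on $T_p^*M$. On this fibre $\mathcal F$ is spanned by the functions $x_i^2+y_i^2$, and $\mathfrak k$ by the $y_i$. These $2n$ functions are independent wherever $x_1\cdots x_n\ne0$. ∎

## 4. Torus action

In this section $M$ is compact. The space $\mathfrak g=\mathfrak k\oplus I\mathfrak k$ is a commutative complex Lie algebra of holomorphic vector fields. Let $K$ and $G$ be the groups generated by the flows of $\mathfrak k$ and $\mathfrak g$.

**Theorem 4.1.** *$K\cong U(1)^n$, and $G\cong(\mathbb C^\times)^n$ as a complex Lie group. The action of $G$ is simply transitive on $U$ and makes $M$ a toric variety.*

Once Theorem 3.1 is known, only general arguments on torus actions are needed, and we include them for completeness. The treatment of $G$ in the first lemma follows [8, §4]. The charts in the second lemma are the usual ones at fixed points; compare Ishida and Karshon [7].

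**Lemma 4.2.** *$K$ is an $n$-dimensional torus, $G$ is its complexification, and $G$ acts simply transitively on $U$.*

*Proof.* The holomorphic isometries preserving every $F\in\mathcal F$ form a closed subgroup of the compact isometry group. By Theorem 3.1 its identity component is $K$. So $K$ is a torus $\mathfrak k/\Gamma$, where $\Gamma$ is a lattice.

Suppose that $\exp(Y+IY')$ is the identity, with $Y,Y'\in\mathfrak k$ and $Y'=\operatorname{sgrad}v$. Then all integral curves of $Y+IY'$ are closed. By (3.1), the derivative of $v$ along them is $-|Y'|^2$. Hence $Y'=0$, and $G=\mathfrak g/\Gamma\cong(\mathbb C^\times)^n$.

The group $G$ preserves the $X_i$, and so preserves $U$. Its orbits in $U$ are open and $U$ is connected, so $U$ is one orbit. Since $G$ is commutative, an element fixing one point of $U$ fixes all of $U$. By density it is the identity. ∎

Fix a point $q_0\in U$.

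**Lemma 4.3.** *For each fixed point $p$ of $K$, there are an isomorphism $\chi_p:G\to(\mathbb C^\times)^n$ and an equivariant holomorphic open embedding $\Psi_p:\mathbb C^n\to M$ such that $\Psi_p(0)=p$ and $\Psi_p(\chi_p(\gamma))=\gamma q_0$ for all $\gamma\in G$.*

*Proof.* The representation of $K$ on $T_pM$ is unitary and faithful. In a suitable basis its image is therefore the full diagonal group $U(1)^n$. Complexifying gives $\chi_p$, by which we identify $G$ with $(\mathbb C^\times)^n$.

Take a holomorphic chart centred at $p$, with values in $T_pM=\mathbb C^n$ and with differential the identity. Average it over $K$ to make it equivariant. Its inverse is a $K$-equivariant holomorphic open embedding $\psi:B\to M$ of a small ball about $0$.

On the connected set $B^*=B\cap(\mathbb C^\times)^n$, the holomorphic map $z\mapsto z^{-1}\psi(z)$ is $K$-invariant. The tangent spaces of the $K$-orbits span $\mathbb C^n$ over $\mathbb C$, so this map is constant. Since the open set $\psi(B^*)$ meets $U$, the constant is $\gamma_0q_0$ for some $\gamma_0\in G$.

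For $t>0$, regarded as $(t,\dots,t)\in G$, the map
$$z\mapsto\gamma_0^{-1}t^{-1}\psi(tz)$$
is an open embedding of $t^{-1}B$. It sends $0$ to $p$, and equals $z\mapsto zq_0$ on the dense subset $t^{-1}B^*$. As $t\to0$ these embeddings therefore extend one another, and their union is the required $\Psi_p$. Equivariance follows by continuity. ∎

*Proof of Theorem 4.1.* Choose $v\in\mathcal V$ such that $\operatorname{sgrad}v$ generates a dense subgroup of $K$. Given $q\in M$, let $p$ be a maximum point of $v$ on the closure of $Gq$. The flow of $\operatorname{grad}v\in\mathfrak g$ preserves this closure, so $\operatorname{grad}v$ vanishes at $p$. Thus $K$ fixes $p$. The image of $\Psi_p$ is an invariant open set meeting $Gq$, so it contains $q$. Hence finitely many charts $\Psi_p$ cover $M$.

The overlap of two charts is an invariant open subset of $\mathbb C^n$, that is, the complement of a union of coordinate subspaces. The transition map extends the automorphism $\chi_{p'}\circ\chi_p^{-1}$ of $(\mathbb C^\times)^n$. Its components are thus Laurent monomials without poles on the overlap. The charts therefore make $M$ a non-singular algebraic variety, which is separated because $M$ is Hausdorff. The torus $G$ acts algebraically, with the dense free orbit $U$. So $M$ is a toric variety. ∎

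## 5. The complement of $M^1$

Compactness is no longer assumed.

**Theorem 5.1.** *$M^1=U$. Its complement is a locally finite union of closed totally geodesic complex hypersurfaces with normal crossings. Each of them is a component of the zero set of an element of $\mathfrak k$.*

*Proof.* Since $M^1=M^0\cap U$, the first assertion amounts to this: if $p\in U$, $F\in\mathcal F$ and $F_p=0$, then $F=0$.

By Proposition 2.2 (2) and continuity, $F$ preserves $\mathfrak k_q$ for all $q\in U$. So $FY_j=\sum_kc_{jk}Y_k$ with real functions $c_{jk}$ vanishing at $p$. For real $X\in T_pM$ it follows that $(\nabla_XF)Y_j\in\mathfrak k_p$. Hence
$$g((\nabla_XF)X_j,\overline X_k)=\tfrac12\,g((\nabla_XF)Y_j,Y_k),$$
which is symmetric in $j,k$. By linearity, $g((\nabla_{X_i}F)X_j,\overline X_k)$ is symmetric in $j,k$ at $p$. It is skew in $i,j$ by Lemma 1.2. So $\nabla'F$ vanishes at $p$, by (e).

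The tensor $\nabla'F$ is $\mathfrak k$-invariant, and it is antiholomorphic by Lemma 1.2 and (b). Its components in the frame $\overline X_i$ and the dual frame are antiholomorphic functions on $U$ annihilated by all $Y_i$, so they are constant. Thus $\nabla'F\equiv0$. Being real and symmetric, $F$ is parallel, and so $F=0$.

Now let $p\notin U$, and let $\mathfrak h=\{Y\in\mathfrak k\mid Y_p=0\}$ have dimension $s\geq1$. The complex subspace $S=\mathfrak k_p+I\mathfrak k_p$ has dimension $n-s$. The map $Y\mapsto(\nabla Y)_p$ is injective on $\mathfrak h$ by (d). Its values are skew-hermitian; since $\mathfrak k$ is commutative, they commute and vanish on $S$. They therefore fill the diagonal subalgebra of $\mathfrak u(S^\perp)$ for some orthogonal splitting $S^\perp=\ell_1\oplus\dots\oplus\ell_s$ into complex lines.

Choose the basis of $\mathfrak k$ so that, for $i\le s$, we have $Y_i\in\mathfrak h$ and $(\nabla Y_i)_p$ has image $\ell_i$. By (d), the component $L_i$ through $p$ of the zero set of $Y_i$ is a closed totally geodesic complex hypersurface, normal to $\ell_i$ at $p$. If $z_i$ is a local holomorphic defining function of $L_i$, then $X_i=z_iX_i'$ with $X_i'$ holomorphic and spanning $\ell_i$ at $p$. Hence $X_1\wedge\dots\wedge X_n$ is $z_1\cdots z_s$ times a section that does not vanish at $p$.

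Near $p$ we thus have $M-U=L_1\cup\dots\cup L_s$, with normal crossings. The hypersurfaces obtained in this way are irreducible components of the analytic set $M-U$, so they form a locally finite family. ∎

In particular, the integrals of Theorem 3.1 are independent almost everywhere, and $M^1$ is the open orbit in Theorem 4.1.

*Example.* On flat $\mathbb C^3$, with position $z$ and velocity $w$, the complex bilinear cross product $z\times w$ is constant along geodesics. For distinct real numbers $c_1,c_2,c_3$, put
$$F_1=|w|^2,\qquad F_2=|z\times w|^2,\qquad F_3=\sum_kc_k|(z\times w)_k|^2 .$$
The function $F_2$ is the quadratic Casimir function of $\mathfrak{so}(6)$ minus the squared momentum of the circle action $z\mapsto e^{\sqrt{-1}\,t}z$. The function $F_3$ is a circle-invariant polynomial in the $\mathfrak{so}(6)$-momenta. Hence $\{F_2,F_3\}=0$.

As an endomorphism, $F_2$ is $|z|^2$ times the projection onto $(\mathbb Cz)^\perp$, and $F_3z=0$. So the three endomorphisms commute. They are independent at $z=(1,0,0)$. Define $v_0,v_1,v_2$ by
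$$\sum_k|z_k|^2\prod_{l\ne k}(c_l-\lambda)=v_0\lambda^2-v_1\lambda+v_2 .$$
This is $|z|^2$ times the characteristic polynomial of $|z|^{-2}F_3$ on $(\mathbb Cz)^\perp$. Therefore
$$F_2^2=v_0F_2,\qquad F_2F_3=v_0F_3,\qquad F_3^2=v_1F_3-v_2F_2 .$$
So $\mathcal V$ is spanned by $1$ and the $|z_k|^2$, and $\mathfrak k$ generates the standard action of $U(1)^3$. By Proposition 2.2 the manifold is of type (A).

*Remark.* In this example, let $D_1=\mathbb Cz$. Then $P_1=F_1-|z|^{-2}F_2$, so one may take $a_1=1$. It follows that $D_1$ is one of the bundles denoted $D_\alpha$ in [8]. It has no limit at the origin. Thus the auxiliary assertion that the $D_\alpha$ extend over $M$ (Theorem 3.1 (5) in the arXiv version [8]) requires a further hypothesis. The proofs above do not use that assertion, and results 1–4 hold without any such hypothesis.
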